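\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\hess}{Hess}
\def\R{\mathbb{R}}

\begin{document}

\title[Gap theorems by an extremum argument]
{Gap theorems for constant mean curvature surfaces by an extremum argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the gap theorems of Barbosa, Cavalcante and Pereira
for complete and for free boundary constant mean curvature (CMC) surfaces. Under
their pinching condition, one local extremum of the function
$\langle x,N\rangle+\frac H4|x|^2$ forces a surface to be totally umbilical or
rotational. Such an extremum exists on every compact free boundary surface, and
on every proper surface in $\R^3$ with $H\neq0$. This replaces both the
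topological analysis of the original proof and the classification theorems of
Nitsche and of Meeks and Tinaglia. We also give a direct proof for complete
minimal surfaces.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\Sigma$ be a connected two-sided surface immersed in a three-dimensional
space form, with unit normal $N$ and shape operator $A=-\bar\nabla N$. We write
$H=\operatorname{trace}A$ for the mean curvature and $\Phi=A-\frac H2 I$ for the
traceless part of $A$.

A gap theorem says that a sharp bound on $A$ or $\Phi$ is met only by a few model
surfaces. In the round sphere, such results go back to Simons \cite{Si} for
minimal submanifolds and to Alencar and do Carmo \cite{AdC} for CMC
hypersurfaces. In $\R^3$ the bound is weighted by the position vector. Meeks,
P\'erez and Ros characterized planes and catenoids by $\|A\|^2|x|^2\le2$ (see
\cite[Section 1]{BCP}). Ambrozio and Nunes \cite{AN} characterized the flat disc
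and the critical catenoid, among free boundary minimal surfaces in the ball, by
$\|A\|^2\langle x,N\rangle^2\le 2$.

Barbosa, Cavalcante and Pereira \cite{BCP} found the corresponding condition for
CMC surfaces. Let the ambient space be $\R^3$, $\mathbb H^3$ or the open
hemisphere $\mathbb S^3_+$, and let $r$ be the distance to an origin, which is
the pole in the last case. Accordingly, let $\vec x$ be $r\partial_r$,
$\sinh r\,\partial_r$ or $\sin r\,\partial_r$, and let $\sigma$ be $1$, $\cosh r$
or $\cos r$. The condition is
\begin{equation}\label{pinch}
\|\Phi\|^2\langle\vec x,N\rangle^2\le
\frac12\big(2\sigma+H\langle\vec x,N\rangle\big)^2\quad\text{on }\Sigma .
\end{equation}
In this paper we reprove their results. The first is \cite[Theorem 1.1]{BCP}.

\begin{theorem}\label{euc}
Let $\Sigma\subset\R^3$ be a complete properly embedded CMC surface satisfying
\eqref{pinch}. Then $\Sigma$ is a plane, a round sphere, a catenoid centered at
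the origin, or a right circular cylinder whose axis contains the origin. If
$H\ne0$, it suffices that $\Sigma$ be properly immersed.
\end{theorem}

The wording in \cite{BCP} also centers the sphere at the origin. This cannot be
required, since every sphere satisfies \eqref{pinch}. The last sentence of the
theorem is an addition.

By a \emph{Delaunay surface} we mean a CMC surface of revolution that is not
totally umbilical. The next result is \cite[Theorem 1.2]{BCP}.

\begin{theorem}\label{hyp}
A complete properly embedded CMC surface in $\mathbb H^3$ satisfying
\eqref{pinch} is simply connected, or is a Delaunay surface whose axis contains
the origin.
\end{theorem}

A compact surface in a ball $B$ is \emph{free boundary} if it meets $\partial B$
exactly along its nonempty boundary, and does so orthogonally. The last result
combines \cite[Theorems 1.3 and 1.4]{BCP}.

\begin{theorem}\label{fb}
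Let $B$ be a geodesic ball centered at the origin of $\R^3$, $\mathbb H^3$ or
$\mathbb S^3_+$, and let $\Sigma$ be a compact free boundary CMC surface in $B$
satisfying \eqref{pinch}. Then
\begin{enumerate}
\item[i)] either $\Sigma$ is a totally umbilical disc,
\item[ii)] or equality holds in \eqref{pinch} at some point, and $\Sigma$ is an
annulus in a Delaunay surface whose axis contains the origin.
\end{enumerate}
\end{theorem}

The proofs in \cite{BCP} follow \cite{AN}; see also \cite{ABP} and the survey
\cite{Ch}. They use geodesic loops to show that $\Sigma$ is a disc or an annulus,
and then treat each topological type separately. Free boundary discs are handled
by the theorems of Nitsche \cite{Ni} and of Ros and Souam \cite{RS}. Complete
simply connected surfaces in $\R^3$ with $H\neq 0$ are handled by the deep
classification of Meeks and Tinaglia \cite{MT}. For $H=0$, Theorem \ref{euc} is
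referred to the work of Meeks, P\'erez and Ros.

We use none of these results. Our proof rests on a function $v$, which in $\R^3$
is
\[
v=\langle x,N\rangle+\tfrac H4|x|^2 .
\]
Proposition \ref{key} shows, by a local argument, that a local extremum of $v$
makes $\Sigma$ totally umbilical or rotational. On a free boundary surface, $v$
is constant along the boundary. On a proper surface in $\R^3$ with $H>0$, it
tends to $+\infty$. In both cases it has an interior extremum, whatever the
topology of $\Sigma$.

Complete minimal surfaces in $\R^3$ need a further argument, because there the
theorem is false without embeddedness. We give it in Section \ref{minimal}, which
is used only for the case $H=0$ of Theorem \ref{euc}.

Several ingredients are borrowed. The relation between \eqref{pinch} and
convexity (Lemma \ref{convex}) is due to \cite{AN,BCP}. Lemma \ref{arc} is a
local form of the last step of \cite{AN}, with Cauchy uniqueness in place of a
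theorem on nodal sets; a similar use of uniqueness appears in \cite{EM}. The
function $v$ and its Laplacian are known from the work of Wang and Xia \cite{WX}
on stable capillary hypersurfaces. Section \ref{minimal} adapts the blow-down
method of \cite{MPR} and the idea of sublinear growth for multivalued graphs
\cite{CM}. To our knowledge, Proposition \ref{key} and its use here are new.

\section{Preliminaries}\label{pre}

Let $c\in\{0,-1,1\}$ be the ambient curvature, and let $f$ be $r^2/2$,
$\cosh r-1$ or $1-\cos r$, respectively. Then $\bar\nabla f=\vec x$,
$\bar\nabla\vec x=\sigma I$ and $\sigma=1-cf>0$. On a CMC surface $\Sigma$ we put
\[
u=\langle\vec x,N\rangle,\qquad X=\nabla f=\vec x-uN,\qquad
v=u+\tfrac H2f,\qquad w=\Delta f=2\sigma+Hu .
\]
Differentiating $\vec x=X+uN$ gives
\begin{equation}\label{basic}
\hess f=\nabla X=\sigma I+uA=\tfrac w2I+u\Phi,\qquad \nabla u=-AX .
\end{equation}
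Since $\operatorname{div}\Phi=0$ by the Codazzi equation, it follows that
\begin{equation}\label{v}
\nabla v=-\Phi X,\qquad |\nabla v|=\tfrac1{\sqrt2}\|\Phi\|\,|X|,\qquad
\Delta v=-u\|\Phi\|^2 .
\end{equation}
By \eqref{basic}, $\det\hess f=\frac14w^2-\frac12u^2\|\Phi\|^2$. Thus
\eqref{pinch} says exactly that
\begin{equation}\label{det}
\det\hess f\ge0 .
\end{equation}

We use two classical facts: CMC surfaces are real analytic, and their umbilical
points are isolated unless the surface is totally umbilical \cite{Ho}. In the
rest of this section, $\Sigma$ is a connected CMC surface without boundary which
satisfies \eqref{pinch} and is \emph{not totally umbilical}. It need not be
complete.

\begin{lemma}\label{convex}
The function $f$ is convex on $\Sigma$ or concave on $\Sigma$.
\end{lemma}

\begin{proof}
By \eqref{det}, $\hess f$ is semidefinite at each point. If its trace $w$
vanishes at a point, then $uA=-\sigma I\neq 0$ there, so the point is umbilical.
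The complement of the umbilical points is connected, so $w$ does not change sign.
\end{proof}

\begin{lemma}\label{arc}
Suppose that a geodesic $\gamma$ of $\Sigma$ joins a critical point $p$ of $f$ to
a point $q\ne p$ with $f(q)=f(p)$. Then $\Sigma$ is tangent along $\gamma$ to a
sphere centered at the origin, $\gamma$ lies on a great circle of this sphere,
and $\Sigma$ is part of a Delaunay surface with the same axis as this circle.
Equality holds in \eqref{pinch} along $\gamma$.
\end{lemma}

\begin{proof}
By Lemma \ref{convex}, $f\circ\gamma$ is monotone, hence constant. So
$\hess f(\gamma',\gamma')=0$, and semidefiniteness gives $\nabla_{\gamma'}X=0$.
Thus equality holds in \eqref{det} along $\gamma$, and $X=0$ on $\gamma$. This
means that $\Sigma$ is tangent along $\gamma$ to the sphere $\{f=f(p)\}$. Hence
$\gamma$ is also a geodesic of that sphere.

Rotate $\Sigma$ slightly about the axis of this great circle. The two surfaces
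share an arc, have the same normal along it, and have the same mean curvature.
As local graphs they solve one analytic elliptic equation with the same Cauchy
data, so they coincide near the arc. The Killing field of the rotations is
therefore tangent to an open subset of $\Sigma$, and by analyticity to all of
$\Sigma$.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{key}
If $v$ has a local extremum, then $\Sigma$ is part of a Delaunay surface whose
axis contains the origin, and equality holds in \eqref{pinch} at some point.
\end{proposition}

\begin{proof}
Let $p$ be the extremum, and suppose first that $\Phi(p)\ne0$. Then $X(p)=0$ by
\eqref{v}, so $p$ is also a local extremum of $f$, by Lemma \ref{convex}. Let
$\gamma_\pm$ be short arcs of the two lines of curvature starting at $p$, so that
$\Phi\gamma_\pm'=\pm\mu\gamma_\pm'$ with $\mu=\|\Phi\|/\sqrt2>0$. By \eqref{v},
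\[
(v\circ\gamma_+)'=-\mu\,(f\circ\gamma_+)',\qquad
(v\circ\gamma_-)'=\mu\,(f\circ\gamma_-)' .
\]
By analyticity, $f$ is constant or strictly monotone on each arc. If it were
strictly monotone on both, it would increase on both or decrease on both, since
$p$ is an extremum of $f$. Then $v$ would strictly increase on one arc and
strictly decrease on the other, which is impossible. So $f$ is constant on one of
the arcs, and Lemma \ref{arc} applies to $p$ and a nearby point of that arc.

It remains to exclude $\Phi(p)=0$. We claim that in this case
\begin{equation}\label{ratio}
\|\Phi\|\le C|X|\quad\text{near }p .
\end{equation}
This is clear if $X(p)\neq0$. It also holds if $X(p)=0$ and $w(p)\ne0$, because
then $\nabla X(p)=\frac12w(p)I$ is invertible, while $\Phi$ vanishes at $p$.
Finally, $X$ and $w$ cannot both vanish at $p$. Indeed, \eqref{det} and
\eqref{basic} give
\[
\|\nabla X\|\le|w|,\qquad |\nabla w|=|2cX+HAX|\le C|X| ,
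\]
so Gronwall's inequality would give $X=0$ near $p$, and $\Sigma$ would contain an
open piece of a sphere.

Now \eqref{v} and \eqref{ratio} give $|\Delta v|\le C|\nabla v|$ near $p$. By the
strong maximum principle, $v$ is constant near $p$. Thus $\|\Phi\|\,|X|=0$ there,
and $\Phi=0$ there by \eqref{ratio}. This contradicts the fact that umbilical
points are isolated.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\subsection{Proof of Theorems \ref{euc} and \ref{hyp}}
Complete totally umbilical surfaces are simply connected, and in $\R^3$ they are
planes or spheres. So we assume that $\Sigma$ is not totally umbilical.

\smallskip
\noindent\emph{Theorem \ref{euc} for $H\ne0$.} Choose $N$ so that $H>0$. Since
$v\ge\frac H4|x|^2-|x|$ and $\Sigma$ is proper, $v$ attains a minimum. By
Proposition \ref{key}, $\Sigma$ is a Delaunay surface whose axis contains the
origin. By Delaunay's classification \cite{De}, it is a cylinder, an unduloid or
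a nodoid.

Unduloids and nodoids are invariant under a translation $T\ne0$, and have an open
set where the Gauss curvature $K$ is negative. In this set there is a point $x$
with $\langle T,N\rangle\ne0$, since otherwise $AT=0$ and $K=0$ there. At the
points $x+nT$ the curvature $K<0$ is the same, while $|u|\to\infty$. Hence
$\det\hess f=1+Hu+Ku^2\to-\infty$, contrary to \eqref{det}. So $\Sigma$ is a
cylinder.

\smallskip
\noindent\emph{Theorem \ref{hyp}, and Theorem \ref{euc} for $H=0$.} By
properness, $f$ attains a minimum at some point $p_0$. It is not constant near
$p_0$, so it is convex by Lemma \ref{convex}.

Suppose that $f$ has another critical point $q$. Then $f$ is nondecreasing along
a geodesic from $q$ to $p_0$, so $f(q)=f(p_0)$. By Lemma \ref{arc}, $\Sigma$ is a
Delaunay surface whose axis contains the origin. In the Euclidean minimal case it
is a catenoid, and the great circle of Lemma \ref{arc} is its waist, so it is
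centered at the origin.

Suppose instead that $p_0$ is the only critical point. The small sublevel sets of
$f$ are convex discs, and the gradient flow carries them onto all the larger
ones. So $\Sigma$ is simply connected, and it meets every large sphere centered
at the origin in a Jordan curve. This proves Theorem \ref{hyp}. In the Euclidean
minimal case, Proposition \ref{disc} below shows that such a surface is a plane,
which completes the proof of Theorem \ref{euc}. \qed

\subsection{Proof of Theorem \ref{fb}}
If $\Sigma$ is totally umbilical, it covers the disc that $B$ cuts from a
complete totally umbilical surface, so i) holds.

Suppose it is not. Along $\partial\Sigma$ we have $u=0$ and $f$ constant, so $v$
is constant there. Hence $v$ has an interior extremum, and Proposition \ref{key}
gives all of ii) except the topology. The Killing field $V$ of the rotations is
tangent to $\Sigma$ and to $\partial\Sigma$. On a CMC surface of revolution, the
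Codazzi equation says that $\|\Phi\|\,|V|^2$ is constant. This constant is not
zero, so $V$ has no zeros. Thus $\chi(\Sigma)=0$, and the orientable surface
$\Sigma$ is an annulus. \qed

\section{Embedded minimal discs}\label{minimal}

In this section $H=0$ and the ambient space is $\R^3$. So $r=|x|$, and
\eqref{pinch} reads $\|A\|^2u^2\le2$.

\begin{proposition}\label{disc}
Let $\Sigma$ be a properly embedded, simply connected minimal surface satisfying
\eqref{pinch}. Suppose that $f$ has only one critical point on $\Sigma$, and that
$\Sigma$ meets every large sphere centered at the origin in a Jordan curve. Then
$\Sigma$ is a plane.
\end{proposition}

Embeddedness is needed. In the usual parameter $\zeta\in\mathbb C$, Enneper's
surface has $\|A\|=2\sqrt2\,(1+|\zeta|^2)^{-2}$ and $|u|\le|\zeta|^2$, so it
satisfies \eqref{pinch}.

\begin{lemma}\label{decay}
The function $r\|A\|$ is bounded on $\Sigma$.
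\end{lemma}

\begin{proof}
Suppose that $|p_n|\,\|A(p_n)\|\to\infty$. Let $q_n$ maximize
$\|A(x)\|(\frac12|p_n|-|x-p_n|)$ on $\Sigma$, and put $a_n=\|A(q_n)\|$. Then
$a_n|q_n|\to\infty$. For a subsequence, $q_n/|q_n|\to e$, and the surfaces
$a_n(\Sigma-q_n)$ have pieces converging to a minimal disc through $0$ with
$\|A(0)\|=1$. At a point $y$ of the rescaled surface, \eqref{pinch} reads
$\|A\|\,|\langle y+a_nq_n,N\rangle|\le\sqrt2$. Hence $\langle e,N\rangle=0$ near
$0$ in the limit. Differentiating gives $Ae=0$, so $A=0$, a contradiction.
\end{proof}

By Lemma \ref{decay}, each distant point $p\in\Sigma$ is the center of a
graphical disc, or \emph{sheet}, whose radius is a fixed multiple of $|p|$. Let
$\Sigma_n=\lambda_n\Sigma$ with $\lambda_n\to0$, and choose points of $\Sigma_n$
converging in $\R^3\setminus\{0\}$. By the compactness of minimal graphs, a
subsequence of their sheets converges smoothly. Continuing along paths, we obtain
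a simply connected immersed minimal surface $L$ in $\R^3\setminus\{0\}$, which we
call a \emph{limit}. It has the same bound on $r\|A\|$, and it is complete in the
metric $\hat g=r^{-2}g$, where $g$ is the induced metric. Each compact domain of
$L$ is approximated smoothly by normal graphs lying in $\Sigma_n$.

Two limits of the same sequence coincide near any common point. Otherwise, being
minimal, they would cross transversally nearby, and $\Sigma_n$ would not be
embedded.

The next lemma is a version of the Stability Lemma of \cite[Section 3]{MPR}, and
we follow its proof. We use a theorem of Fischer-Colbrie and Schoen \cite{FCS}:
for a complete conformal metric on the unit disc, with Laplacian $\hat\Delta$ and
curvature $\hat K$, no positive function satisfies
$\hat\Delta\phi\le2\hat K\phi$.

\begin{lemma}\label{sheets}
If two disjoint sheets of $\Sigma_n$ converge to the same disc of a limit $L$,
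then $L$ lies in a plane through the origin.
\end{lemma}

\begin{proof}
Continue both sheets as normal graphs over larger and larger domains of $L$. They
stay disjoint, since $\Sigma_n$ is embedded. By Harnack's inequality, their
normalized difference subconverges to a function $\phi>0$ on $L$ with
$\Delta\phi=2K\phi$. As $\Delta\log r=2u^2/r^4\geq 0$, the curvature of $\hat g$
satisfies $\hat K\ge r^2K$, and so $\hat\Delta\phi\le2\hat K\phi$. Hence $L$ is
conformally $\mathbb C$. The positive superharmonic function $\phi$ is then
constant, so $K=0$ and $L$ lies in a plane.

If this plane missed the origin, $f$ would have a strict minimum on $L$. Then $f$
would have a critical point on $\Sigma_n$ at a definite distance from the origin.
But its only critical point on $\Sigma_n$ tends to the origin.
\end{proof}

\begin{lemma}\label{half}
There is $\varepsilon_0>0$ such that no limit contained in $\{x_3>0\}$ has a
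point with $x_3\le\varepsilon_0r$.
\end{lemma}

\begin{proof}
Put $s=x_3/r$ and $t=\log r$, and let $\theta$ be the angle about the $x_3$-axis.

\emph{Step 1.} As in \cite[Section 4]{MPR}, there is a function $\omega$, with
$\omega(s)\to0$ as $s\to0$, such that
\begin{equation}\label{grad}
r\,|\nabla\log x_3|\le\omega(s)
\end{equation}
on all limits contained in $\{x_3>0\}$. To see this, take points $y_j$ on such
limits with $s(y_j)\to0$, and rescale so that $|y_j|=1$. These pointed surfaces
subconverge to a surface that touches $\{x_3=0\}$ from above. That surface is
therefore the universal cover of the punctured plane, which is conformally
$\mathbb C$. The functions $x_3/x_3(y_j)$ subconverge to a positive harmonic
function on it, and this function is constant. So their gradients at $y_j$ tend
to zero, which proves \eqref{grad}.

\emph{Step 2.} Let $\varepsilon_0$ be small, and suppose that such a limit $L$
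has a point with $s=\varepsilon\le\varepsilon_0$. Where $s\le\varepsilon$, we
have $|\nabla x_3|\le s\,\omega(s)$. So $L$ is almost horizontal there,
$|u|\ge x_3/2$, and $\hat g$ is close to $dt^2+d\theta^2$. Since
\begin{equation}\label{logs}
d\log s=-dt+d\log x_3,
\end{equation}
the pair $(\log s,\theta)$ also gives local coordinates in which $\hat g$ is
almost Euclidean. By completeness, paths in these coordinates lift to $L$. Hence
$L$ contains a multivalued radial graph $t=t(s,\theta)$ over
$(0,\varepsilon]\times\R$. By \eqref{grad} and \eqref{logs}, it satisfies
$|s\,\partial_st|\le2$ and $|\partial_\theta t|\le2\omega(s)$. For every
$s\le\varepsilon$ we obtain
\[
|t(\varepsilon,\theta)-t(\varepsilon,0)|\le
4\log(\varepsilon/s)+2\omega(s)|\theta| .
\]
Thus $t(\varepsilon,\theta)=o(\theta)$ as $\theta\to\infty$, and therefore
\begin{equation}\label{close}
\inf_\theta|t(\varepsilon,\theta+2\pi)-t(\varepsilon,\theta)|=0 .
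\end{equation}

\emph{Step 3.} There is $\delta>0$ with the following property: if $p\in\Sigma$,
$|p|>1/\delta$ and $|u(p)|\ge\varepsilon|p|/3$, then $e^\tau p\notin\Sigma$ for
$0<|\tau|<\delta$. Otherwise we find such points $p_j\to\infty$ and nonzero
$\tau_j\to0$ with $e^{\tau_j}p_j\in\Sigma$. The sheet at $p_j$ is uniformly
transverse to the ray through $p_j$, so $e^{\tau_j}p_j$ lies on another sheet.
Rescaling by $1/|p_j|$ and applying Lemma \ref{sheets}, we get a limit with
$u\equiv0$. This contradicts the lower bound on $|u(p_j)|$.

\emph{Step 4.} By \eqref{close}, some arc of the curve $s=\varepsilon$ in $L$
makes one full turn while $t$ changes by less than $\delta$. Approximate it by
arcs $\alpha_n\subset\Sigma_n\cap\{s=\varepsilon\}$ with the same range of
$\theta$. The endpoints of $\alpha_n$ lie on one ray, so for large $n$ they
coincide, by Step 3. Thus $\alpha_n$ is a smooth Jordan curve, and it bounds a
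disc $D_n\subset\Sigma_n$. By the maximum principle for $x_3$, the discs $D_n$
stay a definite distance from the origin.

Along $\alpha_n$ the vector $\nabla s$ is normal to $\alpha_n$, and
$\langle\nabla f,\nabla s\rangle<0$ by \eqref{grad} and \eqref{logs}. So
$\nabla f$ points out of $D_n$ along the whole boundary, or into $D_n$ along the
whole boundary. Hence $f$ has a critical point in $D_n$. As in Lemma
\ref{sheets}, this is impossible for large $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{disc}]
Let $B_R$ be the ball of radius $R$ centered at the origin. We first show that
some limit lies in a plane through the origin.

If $\operatorname{Area}(\Sigma\cap B_R)/R^2$ is bounded, the monotonicity formula
gives $\int_{\Sigma\setminus B_1}u^2/r^4<\infty$. This integral is scale
invariant, so $u\equiv0$ on every limit. There $Ax=-\nabla u=0$, so $A=0$, and
the limit lies in a plane through the origin. If the ratio is unbounded, then the
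area of $\Sigma_n\cap(B_2\setminus B_1)$ tends to infinity for some sequence
$\Sigma_n$. The number of disjoint sheets centered in this shell then tends to
infinity, so two of the centers approach each other, and Lemma \ref{sheets}
applies.

Fix a sequence $\Sigma_n$ with such a limit. After a rotation, this limit covers
$P\setminus\{0\}$, where $P=\{x_3=0\}$. Since limits do not cross, every limit of
this sequence lies in $P$ or in one of the two open half-spaces.

The Jordan curves $\gamma_n=\Sigma_n\cap\partial B_1$ contain points with
$x_3\to0$. If $\max_{\gamma_n}|x_3|$ did not tend to zero, then by connectedness
infinitely many $\gamma_n$ would contain a point with $|x_3|=\varepsilon$, for
some fixed $\varepsilon\in(0,\varepsilon_0]$. A limit based at these points would
contradict Lemma \ref{half}, after a reflection if necessary.

So every limit based at points of $\gamma_n$ lies in $P$, and the tangent planes
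of $\Sigma_n$ along $\gamma_n$ become uniformly horizontal. Thus $\gamma_n$ is
$C^1$-close to a covering of the equator. Being a Jordan curve, it covers the
equator once, and its length tends to $2\pi$. Since $\Delta f=2$, the divergence
theorem gives
\[
2\operatorname{Area}(\Sigma_n\cap B_1)\le
\operatorname{Length}(\gamma_n)\longrightarrow2\pi .
\]
So the density of $\Sigma$ at infinity is at most one. By the equality case of
the monotonicity formula, centered at a point of $\Sigma$, the surface is a
plane.
\end{proof}

\section{Further questions}

In $\mathbb H^3$ we have $v\ge\frac H2(\cosh r-1)-\sinh r$, which tends to
infinity when $H>2$. In that range, Proposition \ref{key} improves the
alternative ``simply connected'' in Theorem \ref{hyp} to ``a geodesic sphere''.
For $|H|\le2$ the function $v$ need not have an extremum, and it would be
interesting to describe the simply connected surfaces that satisfy \eqref{pinch}.

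The identities $\nabla v=-\Phi X$ and $\Delta v=-u\|\Phi\|^2$ hold for CMC
hypersurfaces of any dimension $n$, with $v=u+\frac Hnf$. One may ask whether
Proposition \ref{key} has an analogue there when $f$ is convex.

\end{document}
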